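\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\camb}{\mathcal{C}_{\gamma}}
\DeclareMathOperator{\inv}{inv}

\title{Trimness of Cambrian Intervals via Inversion Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cambrian semilattice, sortable element, inversion set, weak order, trim lattice}
\subjclass[2020]{20F55 (Primary), and 06D75 (Secondary)}

\begin{document}

\begin{abstract}
H.~M\"uhle proved that the closed intervals of the Cambrian semilattices of an arbitrary Coxeter group are trim, and that the graded ones are distributive. We give a shorter, direct proof. We order the inversions of the top element of the interval by its sorting word, and attach to each relation $y<z$ the first inversion of $z$ that $y$ lacks. Left-modularity, both counts of irreducible elements, and distributivity in the graded case all follow from one lemma about this inversion.
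\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A Coxeter element $\gamma$ of a Coxeter group $W$ singles out the $\gamma$-sortable elements of $W$. Under the weak order they form the $\gamma$-Cambrian semilattice $\camb$. This construction is due to N.~Reading for finite groups \cite{Rea06,Rea07}, where it includes the Tamari lattices, and to N.~Reading and D.~Speyer in general \cite{RS}.

H.~Thomas \cite{Tho} called a finite lattice \emph{trim} if it has a maximal chain of left-modular elements whose length equals both the number of join-irreducible elements and the number of meet-irreducible elements. He proved that the Cambrian lattices of types $A$ and $B$ are trim, and conjectured the same for all finite Coxeter groups. C.~Ingalls and H.~Thomas settled the case of Weyl groups with quiver representations \cite[Theorem~4.17]{IT}. The general result, which we reprove here, is due to H.~M\"uhle.

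\begin{theorem}[{\cite[Theorem~1.1]{Muh}}]\label{thm:main}
Let $W$ be a Coxeter group, finite or infinite, and let $\gamma\in W$ be a Coxeter element. Then all closed intervals of $\camb$ are trim, and those that are graded are distributive.
\end{theorem}

The proof in \cite{Muh} runs two inductions on rank and length for lower intervals: one, in four cases, for left-modularity, and one to count the meet-irreducible elements. The first can now be replaced by the theorem of H.~Thomas and N.~Williams that extremal semidistributive lattices are trim \cite[Theorem~1.4]{TW}, and this gives the shortest earlier route that we know. Besides that theorem and the second induction, this route needs a covering lemma \cite[Lemma~3.10]{KM}, the semidistributivity of Cambrian intervals \cite[Section~8]{RS}, the equality of the two numbers of irreducibles in a semidistributive lattice \cite{Day}, the inheritance of trimness by intervals \cite[Theorem~1]{Tho}, and G.~Markowsky's theorem that graded extremal lattices are distributive \cite[Theorem~17]{Mar}.

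Our proof invokes none of these results. It uses two basic facts from \cite{RS}, on which the proof in \cite{Muh} also rests: simple generators are join-prime in the weak order, and sortable elements are closed under meets and existing joins. We take the second fact in the form in which Reading and Speyer proved it, where the meet is given by intersecting inversion sets. From there the argument needs no induction and no case analysis, and it treats all closed intervals at once.

Several of the ideas have predecessors. Describing the elements of a Cambrian lattice as subsets of a linearly ordered set, with the initial segments as the left-modular chain, is a combinatorial counterpart of the argument with torsion classes in \cite[Section~4.3]{IT}. Join-irreducible sortable elements are indexed by reflections in \cite[Section~8]{RS}, and a labeling by the first difference, for sorting words, appears in \cite{KM}. The pairs $(j_i,m_i)$ defined below are the pairs $(j,\kappa(j))$ familiar from semidistributive lattices. In that language, Lemma~\ref{lem:key}(ii) says that every relation is \emph{overlapping}, the condition by which \cite{TW} recognizes trim lattices among extremal ones; see also the criteria for left-modularity in \cite[Theorem~1.3]{AIMP}. The simplification is that inversion sets give this condition immediately, before extremality is known, and that everything else can then be read off from it.

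Section~\ref{sec:preliminaries} states the facts that we quote, and Section~\ref{sec:trimness} contains the proof.

\section{Preliminaries}\label{sec:preliminaries}

We write $[k]=\{1,2,\ldots,k\}$, so that $[0]=\emptyset$. The standard facts on Coxeter groups recalled here can be found in \cite[Sections~1.4, 3.1 and~3.2]{BB}.

\subsection{Coxeter Groups}

Let $(W,S)$ be a Coxeter system with $S$ finite, with identity $\varepsilon$ and length function $\ell_S$. If $r_1r_2\cdots r_k$ is a reduced word for $w\in W$, then the $k$ reflections
\begin{equation}\label{eq:inversions}
t_i=r_1\cdots r_{i-1}r_ir_{i-1}\cdots r_1,\qquad i\in[k],
\end{equation}
are distinct. They form the \emph{inversion set} $\inv(w)$, which does not depend on the word and which determines $w$. The \emph{(right) weak order} is given by
\[
x\leq y\quad\text{if and only if}\quad\inv(x)\subseteq\inv(y).
\]
It is a meet-semilattice with finite intervals, so elements with a common upper bound have a join. For $a\leq w$, the map $x\mapsto a^{-1}x$ is an isomorphism from $[a,w]$ to $[\varepsilon,a^{-1}w]$.

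\begin{lemma}[{\cite[Corollary~2.21]{RS}}]\label{lem:prime}
Suppose that $b$ covers $a$ in the weak order, and that $x,y\geq a$ have a join. If $b\leq x\vee y$, then $b\leq x$ or $b\leq y$.
\end{lemma}

The cited statement is the case $a=\varepsilon$, $b\in S$. The general case follows on multiplying the interval $[a,x\vee y]$ by $a^{-1}$.

\subsection{Cambrian Semilattices}

A \emph{Coxeter element} is a product $\gamma=s_1s_2\cdots s_n$ of all elements of $S$, each taken once. An element of $W$ is \emph{$\gamma$-sortable} if it has a reduced word that is a concatenation of subwords of $s_1s_2\cdots s_n$, each of which is a subword of its predecessor \cite[Section~1.1]{RS}. Such a word is a \emph{$\gamma$-sorting word}. Its prefixes have the same form, so they also represent $\gamma$-sortable elements.

The \emph{$\gamma$-Cambrian semilattice} $\camb$ is the set of $\gamma$-sortable elements under the weak order. Its closed intervals are the sets $[u,w]_\gamma=[u,w]\cap\camb$ with $u\leq w$ in $\camb$. By the next result, they are finite sublattices of the weak order.

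\begin{theorem}[{\cite[Theorem~7.1 and Remark~7.5]{RS}}]\label{thm:sublattice}
Let $x,y\in\camb$. Their weak order meet $x\wedge y$ is $\gamma$-sortable, and so is their weak order join $x\vee y$ if it exists. Moreover,
\begin{equation}\label{eq:intersection}
\inv(x\wedge y)=\inv(x)\cap\inv(y).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:intersection} comes at no extra cost: Reading and Speyer prove closure under meets by showing that $\inv(x)\cap\inv(y)$ is the inversion set of a sortable element.

It can also be checked quickly from earlier statements in their paper. Put $s=s_1$ and $J=S\setminus\{s\}$, let $W_J$ be the subgroup generated by $J$, and let $x_J\in W_J$ be the element with inversion set $\inv(x)\cap W_J$. For $x\in\camb$, the element $x_J$ is $s\gamma$-sortable \cite[Proposition~3.13]{RS}. Moreover, either $x\in W_J$, or $s\leq x$ and $sx$ is $s\gamma s$-sortable \cite[Proposition~2.29]{RS}. It suffices to show that $X=\inv(x)\cap\inv(y)$ is an inversion set, which is trivial in rank $0$. If $x$ or $y$ lies in $W_J$, then $X=\inv(x_J)\cap\inv(y_J)$, and induction on the rank applies. Otherwise, induction on $\ell_S(x)$ gives $\inv(sx)\cap\inv(sy)=\inv(z)$ for some $z\not\geq s$, and $X=\{s\}\cup s\inv(z)s=\inv(sz)$.
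\end{remark}

\section{Trimness of Cambrian Intervals}\label{sec:trimness}

Let $\II$ be a finite lattice. Its \emph{length} $\ell(\II)$ is the largest number of steps in a chain, and $\II$ is \emph{graded} if all maximal chains have this length. An element is \emph{join-irreducible} if it has exactly one lower cover, and \emph{meet-irreducible} if it has exactly one upper cover. We denote the sets of these elements by $\JJ(\II)$ and $\MM(\II)$. Each element is the join of the join-irreducibles below it, so each step up a chain gains a new join-irreducible. This observation and its dual give
\begin{equation}\label{eq:length}
\ell(\II)\leq\lvert\JJ(\II)\rvert\qquad\text{and}\qquad\ell(\II)\leq\lvert\MM(\II)\rvert.
\end{equation}
If both are equalities, then $\II$ is \emph{extremal}. For all $x,y,z\in\II$ with $y\leq z$ we have
\begin{equation}\label{eq:modular}
y\vee(x\wedge z)\leq(y\vee x)\wedge z,
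\end{equation}
and $x$ is \emph{left-modular} if equality holds for all $y\leq z$. Thus $\II$ is trim when it is extremal and has a chain of length $\ell(\II)$ whose elements are left-modular.

Fix $w\in\camb$ with $\gamma$-sorting word $r_1r_2\cdots r_k$, and number its inversions as in \eqref{eq:inversions}. From now on we identify each $x\in[\varepsilon,w]_\gamma$ with the set $\{i\in[k]\mid t_i\in\inv(x)\}$. The lattice $\LL=[\varepsilon,w]_\gamma$ then becomes a family of subsets of $[k]$, ordered by inclusion, with the following properties.
\begin{enumerate}
\item[(P1)] The sets $[0],[1],\ldots,[k]$ belong to $\LL$.
\item[(P2)] The family $\LL$ is closed under intersection.
\item[(P3)] If $a$ and $a\cup\{i\}$ are distinct members of $\LL$, then $\{x\in\LL\mid a\subseteq x,\ i\notin x\}$ is closed under joins.
\end{enumerate}
Indeed, $[i]$ is the prefix $r_1\cdots r_i$, which gives (P1), and (P2) holds by Theorem~\ref{thm:sublattice}. Property (P3) is Lemma~\ref{lem:prime}, because $a\cup\{i\}$ covers $a$ in the weak order and joins in $\LL$ are weak order joins. Nothing else about $W$ will be used.

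For $i\in[k]$ we define two elements of $\LL$:
\[
j_i=\bigcap\,\{x\in\LL\mid i\in x\},\qquad
m_i=\bigvee\,\bigl\{x\in\LL\mid j_i\setminus x=\{i\}\bigr\}.
\]

\begin{lemma}\label{lem:key}
The elements $j_i$ and $m_i$ have the following properties.
\begin{enumerate}[(i)]
\item For every $i\in[k]$ we have $i\in j_i\subseteq[i]$, as well as $[i-1]\subseteq m_i$ and $i\notin m_i$.
\item If $y\subsetneq z$ in $\LL$ and $i=\min(z\setminus y)$, then $j_i\subseteq z$ and $y\subseteq m_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (P1) we have $i\in j_i\subseteq[i]$. Hence $j_i\setminus[i-1]=\{i\}$, and so $[i-1]\subseteq m_i$. The set $a=j_i\setminus\{i\}=j_i\cap[i-1]$ belongs to $\LL$ by (P1) and (P2). Since $m_i$ is the join of the members of $\LL$ that contain $a$ and avoid $i$, property (P3) gives $i\notin m_i$.

(ii) We have $j_i\subseteq z$ because $i\in z$. Therefore $i\in j_i\setminus y\subseteq[i]\cap(z\setminus y)=\{i\}$, and $y\subseteq m_i$ by the definition of $m_i$.
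\end{proof}

Now let $\II=[u,w]_\gamma$ be any closed interval with top element $w$. Put
\[
c_h=u\vee[h]\quad\text{for }0\leq h\leq k,\qquad\text{and}\qquad
\Lambda=\{i\in[k]\mid u\subseteq m_i\}.
\]
Then $u=c_0\subseteq c_1\subseteq\cdots\subseteq c_k=w$. The two parts of Lemma~\ref{lem:key} give, respectively,
\begin{align}
c_h\subseteq m_i&\qquad\text{whenever } i\in\Lambda\text{ and }h<i,\label{eq:chain}\\
\min(z\setminus y)\in\Lambda&\qquad\text{whenever } y\subsetneq z\text{ in }\II.\label{eq:label}
\end{align}

\begin{example}
Let $W=\mathfrak{S}_4$ with $s_i=(i\;\,i{+}1)$, and take $\gamma=s_1s_2s_3$ and $w=s_1s_2s_3s_1$. The inversions $t_1,\ldots,t_4$ are $(1\,2),(1\,3),(1\,4),(2\,3)$. Writing sets as strings, we have
\[
\LL=\{\emptyset,\ 1,\ 4,\ 12,\ 123,\ 124,\ 1234\}.
\]
The elements $j_1,\ldots,j_4$ are $1,\,12,\,123,\,4$, and the elements $m_1,\ldots,m_4$ are $4,\,1,\,124,\,123$. For $u=s_2$, which is the set $4$, we get $\Lambda=\{1,3\}$. The sequence $c_0,\ldots,c_4$ is $4,\,124,\,124,\,1234,\,1234$, and it increases exactly at the indices in $\Lambda$.
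\end{example}

\begin{proposition}\label{prop:modular}
Each $c_h$ is left-modular in $\II$.
\end{proposition}

\begin{proof}
Let $y\subseteq z$ in $\II$, and suppose that \eqref{eq:modular} is strict for $x=c_h$, that is,
\[
y'=y\vee(c_h\cap z)\ \subsetneq\ (y\vee c_h)\cap z=z'.
\]
Let $i=\min(z'\setminus y')$. Then $i\in\Lambda$ by \eqref{eq:label}, and $y\subseteq y'\subseteq m_i$ by Lemma~\ref{lem:key}(ii). Since $i\in z$ and $i\notin c_h\cap z$, we have $i\notin c_h$. Thus $h<i$, and $c_h\subseteq m_i$ by \eqref{eq:chain}. It follows that $i\in y\vee c_h\subseteq m_i$, contradicting Lemma~\ref{lem:key}(i).
\end{proof}

\begin{proposition}\label{prop:extremal}
We have $\lvert\JJ(\II)\rvert=\lvert\MM(\II)\rvert=\ell(\II)=\lvert\Lambda\rvert$, and the distinct elements among $c_0,\ldots,c_k$ form a chain of this length.
\end{proposition}

\begin{proof}
Let $z$ cover $y$ in $\II$, and let $i=\min(z\setminus y)$, which lies in $\Lambda$. Both $u\vee j_i$ and $m_i$ belong to $\II$. By Lemma~\ref{lem:key}, the element $u\vee j_i$ is below $z$ and not below $y$, so it equals $z$ if $y$ is the only lower cover of $z$. Likewise $m_i$ is above $y$ and not above $z$, so it equals $y$ if $z$ is the only upper cover of $y$. Hence
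\[
\JJ(\II)\subseteq\{u\vee j_i\mid i\in\Lambda\}\qquad\text{and}\qquad
\MM(\II)\subseteq\{m_i\mid i\in\Lambda\},
\]
and both sets have at most $\lvert\Lambda\rvert$ elements.

For each $i\in\Lambda$ we have $i\in c_i$, while $i\notin c_{i-1}$ because $c_{i-1}\subseteq m_i$. The chain formed by the $c_h$ therefore has length at least $\lvert\Lambda\rvert$. By \eqref{eq:length}, all these bounds are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:modular} and~\ref{prop:extremal} show that the arbitrary closed interval $\II=[u,w]_\gamma$ is trim.

The second assertion follows from \cite[Theorem~17]{Mar}, but Lemma~\ref{lem:key} also gives it directly. For $x\in\II$ put
\[
A(x)=x\cap\Lambda\qquad\text{and}\qquad B(x)=\{i\in\Lambda\mid x\not\subseteq m_i\}.
\]
The map $A$ sends meets to intersections, and $B$ sends joins to unions. We have $A(x)\subseteq B(x)$ because $i\notin m_i$. Both maps are strictly increasing, since $\min(z\setminus y)\in A(z)\setminus B(y)$ whenever $y\subsetneq z$.

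If $\II$ is graded, then every element lies on a chain of length $\lvert\Lambda\rvert$. Along such a chain both $A$ and $B$ must start at $\emptyset$ and gain exactly one element at each step. Hence $\lvert A(x)\rvert=\lvert B(x)\rvert$ for all $x$, so $A=B$ is a lattice homomorphism into the Boolean lattice on $\Lambda$. It is injective: if $A(x)=A(y)$, then both sets equal $A(x\cap y)$, and strict monotonicity gives $x=x\cap y=y$. Thus $\II$ is isomorphic to a sublattice of a Boolean lattice, and is distributive.
\end{proof}

\end{document}
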